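\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}

\title{\Large\bf Finite-Dimensional Random Attractors for Wave Equations on $\R^3$
with up to Quintic Growth and Finite-Energy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

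\begin{document}
\maketitle

\begin{abstract}
We prove that the weakly damped stochastic wave equation on $\R^3$ has a random
attractor of finite fractal dimension in $H^1(\R^3)\times L^2(\R^3)$. For defocusing
nonlinearities with a spatially Lipschitz leading part, this holds for every growth
exponent $1<\gamma\le5$ and every $L^2(\R^3)$-valued Wiener noise, which is the largest
class of Wiener noises admitted by the phase space. For $\gamma<5$ and
$H^1(\R^3)$-valued noise, no condition on a leading part is needed. The dimension is
bounded by a power of the noise intensity, which is arbitrary.
\end{abstract}

{\bf Key words.} Random attractor, fractal dimension, quintic wave equation,
trace class noise.

{\bf MSC 2020.} 37L55; Secondary: 60H15, 35B41, 35L71.

\section{Introduction}

We study the long time behavior of the equation
\begin{equation}\label{eq}
u_{tt}+\alpha u_t-\Delta u+\lambda u+f(x,u)=g(x)+\frac{dW}{dt},\qquad x\in\R^3,
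\end{equation}
with initial data $(u,u_t)$ in $X=H^1(\R^3)\times L^2(\R^3)$. Here $\alpha,\lambda>0$,
$g\in L^2(\R^3)$, and $f$ grows like $|u|^\gamma$. The noise is $W=\sum_jh_j(x)w_j(t)$,
where the $w_j$ are independent two-sided Brownian motions.

Wang \cite{wang} proved that \eqref{eq} has a random attractor when $\gamma\le3$ and
$W=hw$ with $h\in H^1$. Our main result, Theorem \ref{main}, says that a random attractor
exists \emph{and has finite fractal dimension} in each of the following cases:
\begin{itemize}
\item[(A)] $1<\gamma<5$ and $\sum\|h_j\|^2_{H^1}<\infty$, with no hypothesis on $f$ beyond
those of \cite{wang};
\item[(B)] $1<\gamma\le5$ and $\sum\|h_j\|^2_{L^2}<\infty$, if in addition $f$ has a leading
part which is superlinear in $u$ and Lipschitz in $x$ (condition (S) of Section 3).
\end{itemize}
The dimension is at most a fixed power of the noise intensity. Case (B) contains $f=u^5$
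with any trace class noise in $L^2$, and both of its endpoints are forced by the phase
space. For $\gamma>5$ the energy is not finite on $X$. The variance in $X$ of the linear
solution with zero data, at time one, is comparable to $\sum\|h_j\|_{L^2}^2$.

Attractors of deterministic quintic wave equations were constructed in
\cite{ksz,sz,mssz}. Random attractors for super-cubic equations on $\R^n$ were obtained
from Strichartz estimates by Chen and Wang \cite{cw}. Li and You \cite{ly} consider
arbitrary exponents with small smooth noise; their argument starts from a uniqueness
statement for weak solutions whose proof is omitted. Dimension bounds for random
attractors of wave equations with at most cubic growth can be found in \cite{fan,zz}.
To our knowledge, finite dimensionality for \eqref{eq} with $\gamma>3$ is new, and so is
the existence of the attractor for general $L^2$-valued noise in that range.

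There are three difficulties.

(i) \emph{The work of the noise.} It\^o's formula controls one solution at a time, whereas
an attractor requires a pathwise bound for all initial data at once. If $z$ is the linear
stochastic solution, one must show that $\iint f(x,u)z_t$ is much smaller than the energy.
For $H^1$ noise this is H\"older's inequality. For $L^2$ noise and $\gamma=5$, that argument
misses a full derivative. We integrate by parts, as in \cite{op}, but only above a
frequency which depends on the amplitude of $u$. We then pair Morawetz's estimate
\cite{mor} for $u$ with a smoothing estimate of Kato type \cite{kato} for the variance of
$z$. At $\gamma=5$ this is exactly borderline. The missing gain comes from Serre's
compensated integrability \cite{serre}. The stress tensor of a wave is not positive (see
\cite{serre2}), but we show that it is nearly so after averaging at a suitable scale.

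(ii) \emph{Integrability of Strichartz norms.} The gain just mentioned and the dimension
estimate both need a good bound on Strichartz norms in terms of the energy. For $\gamma=5$,
the bound of \cite{bg} is not explicit, and that of \cite{tao} is exponential in a high
power of the energy. We therefore include a proof of a polynomial bound.

(iii) \emph{Lack of smoothing.} The map $w\mapsto f_u(x,u)w$ is critical and the domain is
unbounded. We approximate it by Hilbert--Schmidt operators through a splitting in the
spirit of Cwikel \cite{cwi}. The resulting coverings are iterated with the ergodic
theorem, as in \cite{deb}. Asymptotic compactness follows, as in \cite{wang}, from Ball's
energy method \cite{ball}.

We do not know whether (S) can be dropped in case (B), and we make no claim that the
power in the dimension bound is optimal.

Section 2 collects the tools. Section 3 states the hypotheses and defines the random
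dynamical system. Section 4 contains the uniform estimates, and Section 5 constructs the
attractor and bounds its dimension.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^3)$,
$\|\cdot\|_p$ for the $L^p$ norm, and $L^qL^r=L^q_tL^r_x$. Also $v[t]=(v(t),v_t(t))$,
$\partial=(\partial_t,\nabla)$ and $\Box=\partial_t^2-\Delta$. The notation $a\ls b$ means
$a\le Cb$. Constants may depend on $\alpha,\lambda,f,g$, but not on the noise or the solution.

\section{Preliminaries}

We use the terminology of \cite{arn,wang}. Let $\Phi$ be a continuous random dynamical
system on $X$ over $(\Omega,\mathcal F,\mathbb P,(\theta_t))$. Let $\cD$ be the collection of
tempered random sets $B$, that is, those with
$e^{-\beta t}\sup_{B(\theta_{-t}\omega)}\|\cdot\|_X\to0$ as $t\to\infty$ for all $\beta>0$.
A $\cD$-random attractor is an invariant random compact set $\cA\in\cD$ such that
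$\cA(\omega)$ attracts $\Phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega))$ for every $B\in\cD$.

\begin{prop}[\cite{bll,fs}]\label{att}
Suppose $\Phi$ has a closed pullback absorbing set in $\cD$. Suppose also that, for a.e.\
$\omega$, the sequence $\Phi(t_n,\theta_{-t_n}\omega,U_n)$ is precompact whenever
$t_n\to\infty$, $U_n\in B(\theta_{-t_n}\omega)$ and $B\in\cD$. Then $\Phi$ has a unique
$\cD$-random attractor, and it is contained in the absorbing set.
\end{prop}

The fractal dimension of a compact set is $\dim_f=\limsup_{r\to0}\log n(r)/\log(1/r)$, where
$n(r)$ is the least number of sets of diameter at most $r$ which cover it.

Let $\cL=\Box+\alpha\partial_t+\lambda$. Fix $\delta\in(0,\alpha)$ and give $X$ the equivalent
Hilbert norm
\[
\|(v,w)\|_X^2=\|w\|^2+\|\nabla v\|^2+(\lambda+\delta\alpha)\|v\|^2+2\delta(v,w).
\]
Put $\mathcal N(v,w)=(\alpha-\delta)\|w\|^2+\delta\|\nabla v\|^2+\delta\lambda\|v\|^2$, and fix
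$\sigma>0$ with $\mathcal N\ge\sigma\|\cdot\|_X^2$. We have
\begin{equation}\label{lin}
\frac12\frac d{dt}\|v[t]\|_X^2=-\mathcal N(v[t])+(\cL v,v_t+\delta v).
\end{equation}
Hence the group $S(t)$ of $\cL v=0$ satisfies $\|S(t)\|\le e^{-\sigma t}$ for $t\ge0$. On an
interval $I\ni t_0$ of bounded length, the Strichartz estimates \cite{gv} give
\begin{equation}\label{str}
\|v\|_{\cS(I)}:=\sup_I\|v[t]\|_X+\|v\|_{L^4L^{12}}+\||D|^{1/2}v\|_{L^4L^4}
\ls\|v[t_0]\|_X+\|\Box v\|_{L^1L^2}.
\end{equation}
The same holds with $\cL$ in place of $\Box$. The $\cS$ norm controls the $L^5L^{10}$ and
$L^8L^8$ norms.

For $N>0$ let $P_N=\varpi(D/N)$, where $\varpi\in C_c^\infty(\R^3)$ is radial and equals $1$ near
$0$. If $\mathsf M$ denotes the Hardy--Littlewood maximal operator, then
\begin{equation}\label{lp}
|P_Nw|\ls\mathsf Mw,\qquad |w-P_Nw|\ls N^{-1/2}\mathsf M(|D|^{1/2}w),\qquad
\|P_Nw\|_\infty\ls N^{1/2}\|\nabla w\|.
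\end{equation}

Next we recall the stress tensor. Given functions $v$ and $\Theta$ of $(t,x)$, put
\[
\ell=\tfrac12(v_t^2-|\nabla v|^2)-\Theta,\qquad
T=(-v_t,\nabla v)\otimes(-v_t,\nabla v)+\ell J,\qquad J={\rm diag}(-1,1,1,1).
\]
The energy density is $e=T^{00}=\frac12|\partial v|^2+\Theta$, and the momentum density is
$\bp=(T^{0i})=-v_t\nabla v$. The row-wise space-time divergence of $T$ is
\begin{equation}\label{div}
\bd=(\bd^0,\bd')=\Div T=-J(\Box v\,\partial v+\partial\Theta).
\end{equation}
With $\hat x=x/|x|$, direct computation gives the dilation identity and Morawetz's
inequality (see \cite{mor,ss}):
\begin{gather}
\partial_t(te-x\cdot\bp+vv_t)+\partial_j(t\bp_j-x_iT^{ij}-v\partial_jv)
=4\Theta+v\Box v+t\bd^0-x\cdot\bd',\label{dil}\\
\partial_t\Big(\hat x\cdot\bp-\frac{vv_t}{|x|}\Big)
+\partial_j\Big(\hat x_iT^{ij}+\frac{v\partial_jv}{|x|}+\frac{v^2\hat x_j}{2|x|^2}\Big)
\ge\frac{-v\Box v-2\Theta}{|x|}+\hat x\cdot\bd'.\label{mor}
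\end{gather}
Integrating \eqref{mor} and using Hardy's inequality, we get
\begin{equation}\label{mor2}
\sup_y\int_I\!\int\frac{-v\Box v-2\Theta}{|x-y|}\,dx\,dt
\ls\sup_I\|\partial v\|^2+\|\bd\|_{L^1L^1}.
\end{equation}
By mollification, \eqref{div} and \eqref{mor2} hold whenever $v[\cdot]\in C(I;X)$,
$\Box v\in L^1L^2$ and $\Theta\in W^{1,1}(I\times\R^3)$.

For constant vector fields $U,V$ put $T(U,V)=(Uv)(Vv)+\ell\,U\cdot JV$. This form is Lorentz
covariant. For future-directed causal $U,V$ it satisfies
\begin{equation}\label{dec}
T(U,V)\ge-(U\cdot JV)\,\Theta .
\end{equation}

\begin{prop}[{Serre \cite[Theorem 2.3]{serre}}]\label{ser}
If $\mathsf B$ is a smooth compactly supported field of symmetric positive semidefinite
$4\times4$ matrices on $\R^4$, then $\int(\det\mathsf B)^{1/3}\ls\|\Div\mathsf B\|_{L^1}^{4/3}$.
\end{prop}

We will apply this through the following observation.

\begin{lem}\label{alg}
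Let $\mathsf G$ be a positive semidefinite $4\times4$ matrix with
$\mathsf G^{00}-\sum_{i\ge1}\mathsf G^{ii}=2\ell+2\Theta$. Suppose $\ell\ge P-b$ and $\Theta\ge-b$,
where $P,b\ge0$. Then $\mathsf G+\ell J+3b\,{\rm Id}$ is positive semidefinite, and its
determinant is at least $P^4$.
\end{lem}

\begin{proof}
Put $l=\ell+b\ge P$, $a=\mathsf G^{00}+4b$ and $\beta=(\mathsf G^{0i})$. The matrix dominates
$\mathsf G'+lJ$, where $\mathsf G'=\mathsf G+{\rm diag}(4b,0,0,0)\ge0$. This settles the case $l=0$.
If $l>0$, then $a-\sum\mathsf G^{ii}\ge2l$ and $\mathsf G'\ge a^{-1}(a,\beta)\otimes(a,\beta)$, so
$a-|\beta|^2/a\ge2l$. The matrix $a^{-1}(a,\beta)\otimes(a,\beta)+lJ$ has a positive definite
spatial block and determinant $l^3(a-l-|\beta|^2/a)\ge l^4$. Hence it is positive definite,
and the claim follows.
\end{proof}

\section{Random Dynamical Systems}

Let $f$ be measurable in $x$ and locally Lipschitz in $u$, and put $F(x,u)=\int_0^uf(x,s)\,ds$.
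We assume that, for some $1<\gamma\le5$, $0<a_0\le\gamma-1$ and $c_i>0$,
\begin{align}
|f(x,u)|&\le c_1(|u|+|u|^\gamma)+\phi_1(x), &&\phi_1\in L^2,\label{f1}\\
f(x,u)u-c_2F(x,u)&\ge\phi_2(x), &&\phi_2\in L^1,\label{f2}\\
F(x,u)&\ge c_3|u|^{\gamma+1}-\phi_3(x), &&\phi_3\in L^1,\label{f3}\\
|f_u(x,u)|&\le c_4(|u|^{a_0}+|u|^{\gamma-1})+\phi_4(x), &&0\le\phi_4\in L^2\cap L^3.\label{f4}
\end{align}
These conditions are slightly weaker than those of \cite{wang}. We decrease $\sigma$ so that
$\sigma\le\delta c_2$. The additional condition in case (B) is the following.
\begin{itemize}
\item[(S)] There are $f_0\in C^1(\R^3\times\R)$ with $f_0(x,0)=0$, and constants $\kappa>2$ and
$c>0$, such that, with $F_0=\int_0^uf_0\,ds$,
\begin{gather*}
uf_0\ge\kappa F_0\ge c|u|^{\gamma+1},\qquad|\partial_uf_0|\ls|u|^{\gamma-1},\qquad
|\nabla_xf_0|\ls|u|^\gamma,\\
|f-f_0|\ls|u|+|u|^{(\gamma+1)/2}+\phi_1 .
\end{gather*}
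\end{itemize}
All these conditions hold for $f=b(x)|u|^{\gamma-1}u$ if $b\in C^1$, $\inf b>0$, and $b$ and
$\nabla b$ are bounded. When $\gamma=5$ one may add $b_1(x)u^3$ with $0\le b_1\in L^\infty$.

From now on we assume \eqref{f1}--\eqref{f4} and one of
\[
\text{(A)}\ \ \gamma<5\ \text{ and }\ Y=H^1(\R^3);\qquad\qquad
\text{(B)}\ \ \text{(S) holds and }\ Y=L^2(\R^3).
\]
In either case we assume that
\[
\hh:=\Big(\sum_j\|h_j\|_Y^2\Big)^{1/2}<\infty .
\]

Let $\mathbb P$ be the law of $W$ on $\Omega=\{\omega\in C(\R;Y):\omega(0)=0\}$, and let
$\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The map $\theta_1$ is ergodic. Put
$Z(\omega)=\int_{-\infty}^0S(-s)(0,d\omega(s))$. An integration by parts defines this in
$L^2\times H^{-1}$ for every $\omega$ of sublinear growth. The stationary process
$z[t]=Z(\theta_t\omega)$ solves $\cL z=dW/dt$. We set
\[
z^*=|z|+\sup_N|P_Nz|,\qquad \zeta_N=N^{-1/2}|\partial P_Nz|+N^{1/2}|z-P_Nz|.
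\]
For a function $\mu\ge0$ on $[0,1]\times\R^3$ we write
$[\mu]=\sup_y\iint\mu\,|x-y|^{-1}dx\,dt$.

\begin{lem}\label{noise}
Fix $\eps_0>0$. There is a random variable $K\ge2$, with
$\|K\|_{L^k(\Omega)}\le C_k(1+\hh)$ for all $k<\infty$, such that almost surely:
\begin{itemize}
\item[(i)] $z[\cdot]$ is continuous in $X$, and
$\sup_{[0,1]}(\|z[t]\|_X+\|z_t\|_Y)+\|z\|_{L^{12}([0,1]\times\R^3)}\le K$;
\item[(ii)] for all $N=1,2,4,\dots$ and all measurable $\mu\ge0$,
\[
\int_0^1\!\!\int\mu\,\zeta_N^2\le K^2\big(N^{\eps_0}[\mu]+N^{-1/\eps_0}\|\mu\|_\infty\big);
\]
\item[(iii)] $K(\theta_t\omega)\le C(\omega)(1+|t|)$ for all $t\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
The process $S(-t)z[t]$, $t\ge0$, is a continuous martingale in $X$, and in $H^2\times H^1$ in
case (A). This gives the moments of the supremum in (i). Let $y_j[t]=S(t)(0,h_j)$. The
variance of $z(t,x)$ is $\sum_j\int_0^\infty y_j(s,x)^2ds$. By \eqref{str} and the decay of
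$S(t)$, its $L^6_x$ norm is at most $\sum_j\int_0^\infty\|y_j\|_{12}^2\,ds\ls\hh^2$. Gaussianity
and Minkowski's inequality now give the moments of the $L^{12}$ norm.

For (ii) let $U(x)=\int_0^1\mu\,dt$. Consider the operator
$\varphi\mapsto U^{1/2}\int_{S^2}e^{i\rho x\cdot\xi}\varphi(\xi)\,d\xi$ from $L^2(S^2)$ to
$L^2(\R^3)$. Its product with its adjoint has the kernel
\[
4\pi\,U(x)^{1/2}\,\frac{\sin\rho|x-y|}{\rho|x-y|}\,U(y)^{1/2}.
\]
By Schur's test with the weight $U^{1/2}$, this product has norm at most $4\pi[\mu]/\rho$.
Polar coordinates in frequency and Plancherel's theorem in $t$ give
\begin{equation}\label{kato}
\int_\R\!\int U\,\big|e^{it|D|}|D|^{-1/2}\varphi\big|^2dx\,dt\ls[\mu]\,\|\varphi\|^2 .
\end{equation}
The multipliers $N^{-1/2}|D|^{1/2}P_N$ and $N^{1/2}|D|^{-1/2}(1-P_N)$ are uniformly bounded on
$L^2$. Moreover $\|\Box y_j\|_{L^1(0,\infty;L^2)}\ls\|h_j\|$. So Duhamel's formula for $\Box$ and
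\eqref{kato} yield
\[
\int_0^\infty\!\!\int U\big(N^{-1}|\partial P_Ny_j|^2+N|y_j-P_Ny_j|^2\big)\ls[\mu]\,\|h_j\|^2 .
\]
Thus $s_N(x)^2=\EE\,\zeta_N(t,x)^2$, which does not depend on $t$, satisfies
$\iint\mu s_N^2\ls\hh^2[\mu]$. Also $\int s_N^2\ls\hh^2$.

Let $R_N$ be the integral of $\zeta_N^2$ over the part of $[0,1]\times\R^3$ where
$\zeta_N^2>N^{\eps_0}s_N^2$. Gaussian tails and Minkowski's inequality give
$\|R_N\|_{L^k(\Omega)}\le C_kN^{-1-1/\eps_0}\hh^2$. We take for $K$ the sum of $2+C\hh$, the left
side of (i), and $(\sum_NN^{1/\eps_0}R_N)^{1/2}$. Then (i) and (ii) hold. Finally,
$K(\theta_t\omega)\ls K(\theta_n\omega)+K(\theta_{n+1}\omega)$ for $n\le t\le n+1$, so (iii)
follows from the Borel--Cantelli lemma.
\end{proof}

The number $\eps_0$ will be chosen in Lemma \ref{work}, which is the only place where (ii)
is used. We restrict $\Omega$ to an invariant set of full measure on which (i)--(iii) hold.
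By (i) and \eqref{lp}, the norms of $z^*$ in $L^\infty(L^2\cap L^6)$, $L^8L^8$ and
$L^{10}L^{10}$ over $[0,1]$ are $\ls K$.

The substitution $u=v+z$ turns \eqref{eq} into
\begin{equation}\label{veq}
\cL v+f(x,v+z)=g .
\end{equation}
A \emph{solution} on a compact interval $I$ is required to satisfy $v[\cdot]\in C(I;X)$ and
$v\in L^5L^{10}$. Then $f(x,u)\in L^1L^2$, so $v\in\cS(I)$. We have
\[
|f(x,u_1)-f(x,u_2)|\ls(1+\phi_4+u_1^4+u_2^4)|u_1-u_2| .
\]
Hence the usual contraction argument based on \eqref{str} applies (see \cite{ss}). There is a
unique maximal solution, and it can be continued as long as its $L^5L^{10}$ norm is finite.
It depends continuously on the data and on $z\in L^5L^{10}\cap L^\infty L^2$. Two solutions
whose data agree on a ball agree in its domain of dependence.

Lemma \ref{abs} will show that all solutions are global forward in time. Therefore
\[
\Phi(t,\omega,U_0)=v[t]+Z(\theta_t\omega),\qquad v[0]=U_0-Z(\omega),
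\]
defines a continuous random dynamical system on $X$.

\section{Uniform Estimates}

Our first goal is a polynomial Strichartz bound. It rests on two deterministic lemmas,
which have the following setting. On the slab $\Sigma=(-\rho,\rho)\times\R^3$, the function $v$
is smooth with all derivatives in $L^\infty L^2$, and $\Theta\ge0$ is bounded and $C^1$. For a
fixed $\kappa'>2$ and some function $G$,
\begin{equation}\label{H}
\sup_t\int e\,dx\le E,\qquad -v\Box v\ge\kappa'\Theta-|Gv|,\qquad |\bd|\ls|G||\partial v|+\Theta .
\end{equation}
We put $\vartheta=E^{1/2}\|G\|_{L^1L^2}+\rho E$.

A \emph{cell} is a set $B=\{\by:|\Lambda(\by-\by_B)|<R\}\subset\Sigma$, given together with its
center $\by_B\in\R^4$, its radius $R$, and an orthochronous Lorentz matrix $\Lambda$. Write
$\Gamma=\|\Lambda\|=\|\Lambda^{-1}\|$ and $U=\Lambda^{-1}\partial_t$, so that $U^0\ge\Gamma/2$.
The \emph{core} of $B$ is the concentric cell $\frac1{100}B$. The \emph{cost} of $B$ is
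\[
\cM(B)=\frac1R\int_B\big(T(U,U)+R^{-2}v^2\big)\,d\by .
\]
In the coordinates $(t',x')=\Lambda(\by-\by_B)$, the energy density is $T(U,U)$, and
\begin{equation}\label{err}
\int_\Sigma|\bd|\ls\Gamma\vartheta,\qquad \sup_{x_0'}\int_\Sigma\frac{|Gv|}{|x'-x_0'|}\ls\vartheta .
\end{equation}
The second bound follows from Hardy's inequality. Indeed, $|x'-x_0'|$ is at least the
distance, at fixed $t$, from $x$ to the line $\{x'=x_0'\}$.

If $V$ is a future unit timelike vector and $\Pi$ is a hyperplane Lorentz-orthogonal to it,
then
\begin{equation}\label{slice}
\int_{\Pi\cap\frac14B}T(U,V)\ls\frac1R\int_BT(U,U)+\Gamma\vartheta .
\end{equation}
To see this, use the coordinates of $B$ and let $\chi=\chi_1(t'/R)\chi_2((t'+|x'|)/R)$. Here
$\chi_1$ increases from $0$ to $1$ on $[-0.3,-0.25]$, and $\chi_2$ decreases from $1$ to $0$ on
$[0.36,0.4]$. Then $\chi=1$ on $\frac14B$, and $\chi$ is supported in $B$. Integrate the
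divergence of $\chi\,(e,\bp)$ over the past of $\Pi$. The term containing $\chi_2'$ is
nonpositive because $|\bp|\le e$, and \eqref{slice} follows.

The next lemma says that, at most scales around a point, the cost can be lowered by a
change of frame.

\begin{lem}\label{shell}
There is a constant $C_0$ with the following property. Let $0<s\le\frac12$, let $B$ be a cell
with $\Gamma\vartheta\le s^{C_0}\cM(B)$, and let $\by_0$ lie in its core. For all integers $k\ge0$
with at most $s^{-C_0}$ exceptions, every point of the shell
\[
A_k=\{4^{-k}R/8\le|\Lambda(\by-\by_0)|\le4^{-k}R\}
\]
is the center of a cell $B'\subset B$ with
\[
R'\ge s^{C_0}4^{-k}R,\qquad\|\Lambda'\Lambda^{-1}\|\le s^{-C_0},\qquad\cM(B')\le s\,\cM(B).
\]
\end{lem}

\begin{proof}
We work in the frame of $B$, drop the primes from the coordinates, and move the origin to
$\by_0$. By the scaling $v\to R^{1/2}v(R\,\cdot)$, $\Theta\to R^3\Theta(R\,\cdot)$, we may take $R=1$.
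Write $\cM=\cM(B)$. Put $a=C/s$ with $C\ge10$ large, and $\beta=a^{-12}$. For $C_0$ large we have
$\Gamma\vartheta\le\beta^2\cM$.

By \eqref{slice} and the trace inequality in $t$,
$\int_{|x|\le1/10}(e+v^2)\,dx\ls\cM$ for $|t|\le\frac1{20}$. Hardy's inequality, and \eqref{mor}
with a spatial cutoff and \eqref{err}, then give
\begin{equation}\label{sum}
\sup_{|t|\le1/20}\int_{|x|\le1/20}\Big(e+\frac{v^2}{|x|^2}\Big)dx
+\iint_{|t|,|x|\le1/20}\frac\Theta{|x|}\ls\cM .
\end{equation}
Let $r=4^{-k}$. Call $k$ good if $10r\le\frac1{20}$ and
\[
\int_{\beta r\le|x|\le10r}\Big(e+\frac{v^2}{|x|^2}\Big)(0,x)\,dx
+\int_{\beta r\le|\by|\le10r}\frac\Theta{|x|}\,d\by\le\beta^2\cM .
\]
By \eqref{sum}, all but $O(\beta^{-3})$ values of $k$ are good. For good $k$, \eqref{sum} also
gives
\[
\int_{|x|\le10r}v(0)^2\ls\beta^2r^2\cM,\qquad
\int_{|x|\le10r}|x|\,e(0)\ls\beta r\cM,\qquad
\iint_{|t|\le2r,\,|x|\le8r}\Theta\ls\beta r\cM .
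\]
The energy inequality in the domain of dependence of $\{\beta r\le|x|\le10r\}$ gives
\begin{equation}\label{ext}
\int_{\beta r+|t|\le|x|\le8r}e(t)\,dx\ls\beta^2\cM,\qquad|t|\le2r .
\end{equation}

Multiply \eqref{dil} by a cutoff $\chi(x)$ which equals $1$ for $|x|\le4r$ and $0$ for
$|x|\ge8r$, and use $v\Box v\le|Gv|$. By \eqref{ext} and \eqref{sum}, the terms containing
$\nabla\chi$ are $O(\beta\cM)$ at each time. Hence
\[
\int\chi\,(te-x\cdot\bp+vv_t)\,dx\le C\beta r\cM,\qquad0\le t\le2r .
\]
Now $te-x\cdot\bp=|x|(e-\hat x\cdot\bp)+(t-|x|)e$, and $\int\chi(|x|-t)_+e\,dx\ls\beta r\cM$ by
\eqref{ext}. Integrate once more in time, using $vv_t=\frac12\partial_tv^2$, and argue in the
same way for $t<0$. With
$w=|x|(e-{\rm sgn}(t)\,\hat x\cdot\bp)+\big||t|-|x|\big|\,e\ge0$, we obtain
\begin{equation}\label{rad}
\iint_{|t|\le2r,\,|x|\le4r}w+\sup_{|t|\le2r}\int_{|x|\le4r}v^2\,dx\ls\beta r^2\cM .
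\end{equation}

Let $\by_1=(t_1,x_1)\in A_k$. If $\big||t_1|-|x_1|\big|\le r/100$, put
$\xi={\rm sgn}(t_1)\hat x_1$. Otherwise let $\xi$ be any unit vector. In both cases
\[
e-\xi\cdot\bp\ls w/r+a^{-4}e\qquad\text{on the ball }O=\{|\by-\by_1|\le a^{-4}r\}.
\]
Put $L_\pm=\partial_t\pm\xi\cdot\nabla$. Let $B'$ have center $\by_1$, radius $R'=a^{-5}r$, and the
boosted frame with $U'=\frac12(aL_++a^{-1}L_-)$. The boost has norm $a$, so $B'\subset O\subset B$.
By \eqref{dec} and $T(L_\pm,\partial_t)=e\mp\xi\cdot\bp$,
\[
T(U',U')\le a^2(e-\xi\cdot\bp)+a^{-2}e\ls a^2w/r+a^{-2}e\qquad\text{on }O .
\]
Since $\int_Oe\ls a^{-4}r\cM$, it follows from \eqref{rad} that
$\cM(B')\ls(a^7\beta+a^{-1}+a^{11}\beta)\cM\ls\cM/a$. This proves the lemma.
\end{proof}

We use this to bound how often the potential energy can concentrate.

\begin{lem}\label{count}
There is a constant $C_1$ with the following property. Let $0<\eta\le1\le E$ and
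$D=(2E/\eta)^{C_1}$, and assume \eqref{H} with $\vartheta\le1/D$. Let $r(t)$ be the largest of
the numbers $r=2^{-k}\rho/D$, $k\ge0$, such that $\int_Q\Theta(t)\,dx<\eta$ for every cube $Q$ of
the grid $r\mathbb Z^3$. Then
\[
\int_0^{\rho/D}\frac{dt}{r(t)}\ls D^2 .
\]
\end{lem}

\begin{proof}
Put $M_0=2E/\eta$. We will choose an integer $n$ comparable to a large power of $M_0$, and then
$C_1$ so that $D$ exceeds a large power of $n$. We claim that there are no $n$ points
$\by_j=(t_j,x_j)$, with $|t_j|\le\rho/2$, and radii $0<r_j\le\rho/D$ such that
\begin{equation}\label{pts}
\int_{|x-x_j|\le r_j}\Theta(t_j)\,dx\ge\eta,\qquad|\by_i-\by_j|\ge D(r_i+r_j)\quad(i\ne j).
\end{equation}
Suppose that such points exist.

\emph{Step 1: an extremal cell.} Say that a cell $B$ \emph{captures} $\by_j$ if $\by_j$ lies in
its core and $\Gamma r_j\le R/100$. In this case the ball in \eqref{pts} lies in $\frac14B$. We
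apply \eqref{slice} with $V=\partial_t$, together with \eqref{dec} and $\vartheta\ll\eta$, to get
\begin{equation}\label{low}
\Gamma\eta\ls\frac1R\int_BT(U,U)\le\cM(B).
\end{equation}
All the points are captured by a boundedly overlapping family of cells with
$\Lambda={\rm Id}$ and $R=\rho/4$. Each such cell has cost $\ls E$, by Sobolev's inequality. By
the first inequality in \eqref{low}, only $O(M_0)$ of them capture a point. So one of them
captures at least $n/(CM_0)$ points.

Let $p_0\ge1$ be a constant to be fixed. Consider the pairs $(\mathcal Z,B)$ in which
$\mathcal Z$ is a nonempty set of points captured by $B$. The ratio $|\mathcal Z|/\cM(B)^{p_0}$ is
bounded, by \eqref{low}. Choose a pair for which it is at least half its supremum. Then
\begin{equation}\label{extr}
|\mathcal Z'|\le2|\mathcal Z|\big(\cM(B')/\cM(B)\big)^{p_0}\qquad\text{for every pair }(\mathcal Z',B').
\end{equation}
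Comparing with the cell found above, and using \eqref{low} and $|\mathcal Z|\le n$, we get
\begin{equation}\label{nb}
\Gamma\ls M_0^2,\qquad n\le(CM_0)^{p_0+1}|\mathcal Z| .
\end{equation}

\emph{Step 2: $|\mathcal Z|$ is bounded by a constant.} We measure distances in the frame of
$B$. Let $\mathcal Z_0=\mathcal Z$, and let $\mathcal Z_{k+1}$ be a largest subset of $\mathcal Z_k$ of
diameter at most $4^{-k-1}R$. Then $|\mathcal Z_{k+1}|\ge8^{-4}|\mathcal Z_k|$, and eventually
$\mathcal Z_k$ is a single point $\by_0$. By maximality, at most $|\mathcal Z_{k+1}|$ points of
$\mathcal Z_k$ lie within $4^{-k}R/8$ of $\by_0$. Therefore
\[
\mu_k:=\frac{|\mathcal Z_k|-|\mathcal Z_{k+1}|}{|\mathcal Z|}\le\frac{|\mathcal Z\cap A_k|}{|\mathcal Z|}.
\]

Let $s=2^{-i}$ with $1\le i\le\lceil\log_2n\rceil$. For large $D$, Lemma \ref{shell} applies to
$B$, by \eqref{low}. Let $k$ be non-exceptional. The core of each cell $B'$ given by that
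lemma contains the ball of radius $s^{2C_0}4^{-k}R/100$ about its center. A point
$\by_j\in A_k$ has $r_j\le\Gamma4^{-k}R/D$, by \eqref{pts}. Since $\Gamma\ls M_0^2$, for large $D$
the cell $B'$ captures every such point in its core. So $\mathcal Z\cap A_k$ is captured by at
most $s^{-C_2}$ cells of cost at most $s\cM(B)$, where $C_2$ depends only on $C_0$. By
\eqref{extr},
\[
\mu_k\le2\cdot2^{-i(p_0-C_2)}\quad\text{for all but at most $2^{iC_0}$ values of }k .
\]
If $p_0\ge C_2+3$, this bound is less than $1/n$ for the largest $i$, and so it forces
$\mu_k=0$. Let $\mathcal K$ be the set of $k$ which violate the bound for $i=1$, and let
$c_*=8^{-4\cdot2^{C_0}}$. We fix $p_0$ so large that
\[
\sum_{k\notin\mathcal K}\mu_k\le\sum_{i\ge1}2^{(i+1)C_0+1}\,2^{-i(p_0-C_2)}\le c_*/2 .
\]
A step $k\in\mathcal K$ divides $|\mathcal Z_k|/|\mathcal Z|$ by at most $8^4$. Any other step lowers
it by $\mu_k$. Hence $1/|\mathcal Z|\ge c_*/2$. This contradicts \eqref{nb} for a suitable $n$, and
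the claim is proved.

\emph{Step 3: conclusion.} The times with $r(t)=\rho/D$ contribute at most $1$ to the integral.
Let $\pi$ be the finite measure $dt/r(t)$ on the remaining times, and let $|\pi|$ be its mass.
For each such $t$ we choose measurably a point $x(t)$ with
$\int_{|x-x(t)|\le2r(t)}\Theta(t)\,dx\ge\eta$. By \eqref{mor2} and \eqref{H},
\[
\int\frac{r(t)\,d\pi(t)}{r(t)+|x(t)-y|}\ls M_0\qquad\text{for all }y .
\]
Thus $\pi\{t:|x(t)-y|\le4Dr(t)\}\ls DM_0$. Choose $n$ independent times $t_j$ with law
$\pi/|\pi|$, and put $x_j=x(t_j)$ and $r_j=2r(t_j)$. The probability that \eqref{pts} fails is
$\ls n^2DM_0/|\pi|$. By the claim it equals $1$. So $|\pi|\ls n^2DM_0\le D^2$.
\end{proof}

We return to \eqref{veq}, and always write $u=v+z$.

\begin{lem}\label{loc}
There is $q\ge2$ with the following property. If $t_0\in[0,1]$, $M\ge K$ and
$\|v[t_0]\|_X\le M$, then the solution exists on $I=[t_0,t_0+M^{-q}]\cap[0,1]$, and
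$\|v\|_{\cS(I)}\le M^q$. Consequently, for a solution on any $I\subset[0,1]$,
\begin{equation}\label{poly}
\|v\|_{\cS(I)}\ls\Big(K^2+\sup_I\|v[t]\|_X^2\Big)^q .
\end{equation}
\end{lem}

\begin{proof}
If $\gamma<5$, then
$\|f(x,u)\|_{L^1L^2}\ls|I|^{1-\gamma/5}(1+\|u\|_{L^\infty L^2}+\|u\|_{L^5L^{10}})^\gamma$. The claim
follows from \eqref{str} by a continuity argument.

Let $\gamma=5$. It suffices to find $q_1\ge2$ and $q\ge q_1$ such that, on any interval
$I=[t_0,t_1]$ of length at most $\tau=M^{-q}$, the bound $\|v\|_{\cS}\le2M^{q_1}$ implies
$\|v\|_\cS\le M^{q_1}$. Assume the former bound and put $G_0=\Box v+f_0(x,v)$. By (S) and
$\|z\|_{L^5L^{10}}\ls\tau^{1/10}M$,
\[
\|G_0\|_{L^1L^2}\ls\tau^{1/10}M^{5q_1}.
\]
Put $E=CM^6$ with $C$ large, and $\eta=E^{-18}$. Take $D$ from Lemma \ref{count}, and let
$\rho=(2DE)^{-1}$. Whatever $q_1$ is, we can choose $q$ so that $\tau\le\rho/D$ and
$\|G_0\|_{L^1L^2}\le\rho/2$.

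We first place ourselves in the setting \eqref{H}. Let
\[
F_k(x,s)=F_0(x,s)(1+s^2/k^2)^{-b},\qquad b=\min\{1,(\kappa-2)/4\}.
\]
Uniformly in $k$ we have $s\partial_sF_k\ge(\kappa-2b)F_k$, $|\nabla_xF_k|\ls F_k$ and
$|\partial_sF_k|\ls|s|^5$. As $k\to\infty$, $\partial_sF_k(x,v)\to f_0(x,v)$ in $L^1(I;L^2)$ by
dominated convergence, and $F_k(x,v)\to F_0(x,v)$ in $C(I;L^1)$ by Dini's theorem.

Fix a large $k$, and continue $v$ to both sides of $I$ by solving
$\Box v+\partial_sF_k(x,v)=0$. This equation is sub-quintic and has a conserved nonnegative
energy, so the continuation is global. Mollify the result in $(t,x)$ at a small scale, and
call it $\tilde v$. Put $\Theta=F_k(x,\tilde v)$ and $G=\Box\tilde v+\partial_sF_k(x,\tilde v)$. On the
slab $|t-t_0|<\rho$ we can arrange that
\[
\|G\|_{L^1L^2}\le\rho,\qquad\sup_I\|\Theta-F_0(x,v)\|_1\le\eta .
\]
The energy identity and \eqref{div} give \eqref{H} for $\tilde v$, with $\vartheta\le1/D$. The
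energy identity also gives $\sup_I\|v[t]\|_X^2\ls E$. By Lemma \ref{count},
$\int_Idt/r(t)\ls D^2$. Moreover $\int_Qv(t)^6\ls\eta$ for each cube $Q$ of the grid
$r(t)\mathbb Z^3$.

Write $v(t)=v_1+v_2$, where $v_1$ equals the mean of $v(t)$ on each of these cubes. Then
$\|v_1\|_{10}^5\le\|v_1\|_\infty^2\|v\|_6^3\ls E^{5/2}/r(t)$. The Sobolev--Poincar\'e inequality
gives
\[
\|v_2\|_6^6\ls\sup_Q\|v\|_{L^6(Q)}^4\|\nabla v\|^2\ls\eta^{2/3}E=E^{-11}.
\]
Hence $\|v_2\|_{10}^5\le\|v_2\|_6\|v_2\|_{12}^4\ls E^{-11/6}\|v\|_{12}^4$.

Divide $I$ into $O(E^2D^2)$ intervals on which $\int dt/r\le E^{-2}$. On each of them,
\eqref{str} gives $\|v\|_\cS\ls E^{1/2}+E^{-11/6}\|v\|_\cS^4$. Since $E$ is large, a continuity
argument gives $\|v\|_\cS\ls E^{1/2}$ there. Thus $\|v\|_{\cS(I)}\ls E^{5/2}D^2$. This bound does not
involve $q_1$, so it determines $q_1$ and then $q$. Estimate \eqref{poly} follows by
subdivision.
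\end{proof}

We now turn to the work of the noise. Let $v$ be a solution on a compact interval
$I\subset[0,1]$, and suppose that
\begin{equation}\label{E}
\sup_I\big(\|v[t]\|_X^2+\|u\|_{\gamma+1}^{\gamma+1}\big)\le E,\qquad K^m\le E,
\end{equation}
where $m$ is a large constant. In case (B) we write
\[
\Box v=-f_0(x,u)+G_1,\qquad G_1=g-\alpha v_t-\lambda v-(f-f_0)(x,u),\qquad\|G_1(t)\|^2\ls E .
\]
We will use the stress tensor of $v$ with
\begin{equation}\label{Th}
\Theta=F_0(x,u)-H,\qquad H\in W^{1,1}(I\times\R^3),\qquad|H|\ls|u|^\gamma z^*,
\end{equation}
for a suitable function $H$. By (S) and Young's inequality,
\begin{equation}\label{pos}
\min\{\Theta,\ -v\Box v-2\Theta+|G_1v|\}\ge c|u|^{\gamma+1}-C(z^*)^{\gamma+1}.
\end{equation}
The next lemma shows that large amplitudes carry only a small fraction of the energy.

\begin{lem}\label{gain}
Let $\gamma=5$. There is $\nu\in(0,1)$, depending only on $q$, with the following property. If
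\eqref{E} holds with $m$ large, \eqref{Th} holds, and $\|\bd\|_{L^1L^1}\ls E$, then
\[
\iint_{\{|u|\ge A\}}u^6\ls EA^{-\nu}\qquad\text{for all }A\ge2E^{1/5}.
\]
\end{lem}

\begin{proof}
Put $\nu_0=10^{-3}q^{-2}$, $L=E^{\nu_0}$ and $A_0=E^{1/5}$. For large $m$, the number $L$ is large
and $K^{18}\le L$. It suffices to show that
\begin{equation}\label{goal}
\iint_{\{|v|\ge A_0\}}v^6\ls E/L .
\end{equation}
Indeed, \eqref{goal} bounds the integral in the lemma by $C(E/L+K^6)$. By \eqref{poly}, it is
also at most $A^{-2}\iint u^8\ls A^{-2}E^{8q}$. The two bounds together give the lemma with
$\nu=\nu_0/(8q)$.

Let $\mathfrak e=|\partial v|^2+v^2+v^6+(z^*)^6+G_1^2$. Then $|T|\ls\mathfrak e$ and
$\int\mathfrak e\,dx\ls E$. Let $I_j$ be the set of times in $I$ at distance at least $1/(jL)$
from its endpoints. The times outside $I_1$ contribute $O(E/L)$ to \eqref{goal}. For each cube
$Q$ of the unit grid put
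\[
E_Q=\int_I\!\int_{9Q}(\mathfrak e+|\bd|),\qquad\text{so that}\quad\sum_QE_Q\ls E .
\]
Test $\partial_t(e+v^2)+{\rm div}\,\bp=\bd^0+2vv_t$ with a cutoff, and use \eqref{pos}. This gives
\begin{equation}\label{locen}
\int_{3Q}(|\partial v|^2+v^2+v^6)\,dx\ls LE_Q+\int_{9Q}(z^*)^6dx\qquad\text{for a.e. }t\in I_2 .
\end{equation}

Given $R\le L^{-10q}$, cover $I_1\times Q$ by $O(R^{-4})$ non-overlapping space-time cubes $\cC$ of
side $R$. Let $M\ge K$ satisfy $2R\le M^{-q}$. Call $\cC$ \emph{good} if, at some time in the
interval of length $R$ preceding $\cC$, the integral of $|\partial v|^2+v^6$ over the section of
$9\cC$ is at most $cM^2$. Here $c$ is a small constant.

If $\cC$ is good, we cut off the data at that time between the sections of $5\cC$ and $9\cC$.
The new data have norm at most $M$. Lemma \ref{loc} and finite speed of propagation give
$\iint_\cC v^8\ls M^{8q}$. Hence the good cubes contribute to \eqref{goal} at most
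\begin{equation}\label{good}
CR^{-4}E^{-2/5}M^{8q}.
\end{equation}
We distinguish three kinds of cubes $Q$.

\emph{Case 1: $E_Q\le L^{-2}$.} By Sobolev's inequality and \eqref{locen},
$\int_Qv^6\ls E_Q/L+(\int_{9Q}(z^*)^6)^3$ for a.e.\ $t\in I_1$. The sum over these cubes is
$\ls E/L+K^{18}\ls E/L$.

\emph{Case 2: $L^{-2}<E_Q\le L^{30q}$.} Take $M=L^{16q}$ and $R=M^{-q}/2$. By \eqref{locen}, every
$\cC$ is good. The quantity \eqref{good} is $\ls E^{-2/5}L^{192q^2}\le L^{-3}\le E_Q/L$.

\emph{Case 3: $E_Q>L^{30q}$.} Take $M=L^5$ and $R=E_Q^{-1/3}$. The quantity \eqref{good} is
$\ls E_QE^{-1/15}L^{40q}\le E_Q/L$. A cube which is not good has $\iint_{9\cC}\mathfrak e\ge RL^8$.
So the union $\mathcal B$ of these cubes has volume
\begin{equation}\label{bad}
|\mathcal B|\ls R^3E_QL^{-8}=L^{-8}.
\end{equation}

Choose $0\le\varphi\in C_c^\infty(\R^4)$ equal to $1$ on the ball of radius $2$. Let a bar denote
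convolution with $R^{-4}\varphi^6(\cdot/R)$. Since $|\partial^2(\varphi^6)|\ls\varphi^2$, H\"older's
inequality gives
\[
\big|\overline{\Box(v^2)}\big|\ls R^{-2}\big(\overline{v^6}\big)^{1/3}.
\]
We also have the identity $\ell=\frac14\Box(v^2)+\frac12(-v\Box v-2\Theta)$. So \eqref{pos} and
Young's inequality give $\bar\ell\ge P-b$ and $\bar\Theta\ge-b$, where
\[
P=c\,\overline{v^6},\qquad b=C\Big(R^{-3}+\overline{(z^*)^6+|G_1|^{6/5}}\Big).
\]
By Lemma \ref{alg}, the matrix $\mathsf B=\bar T+3b\,{\rm Id}$ is positive semidefinite, and
$\det\mathsf B\ge P^4$.

Let $\psi\ge0$ be a smooth cutoff which equals $1$ on $I_2\times3Q$, is supported in
$I_4\times5Q$, and has $|\partial\psi|\ls L$. Since $R^{-3}=E_Q$,
\[
\|\Div(\psi\mathsf B)\|_{L^1}\ls LE_Q+R^{-1}\big(K^6+E_Q^{3/5}\big)\ls LE_Q .
\]
Proposition \ref{ser} gives $\|\psi P\|_{L^{4/3}}\ls LE_Q$. Each $\cC$ has diameter $2R$, so
$\iint_\cC v^6\ls\iint_\cC P$. By \eqref{bad},
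\[
\iint_{\mathcal B}v^6\ls LE_Q|\mathcal B|^{1/4}\ls E_Q/L .
\]
Summing over $Q$ proves \eqref{goal}.
\end{proof}

\begin{lem}\label{work}
There are constants $m$ and $\eps_1>0$ such that \eqref{E} implies
\[
\Big|\int_I(f(x,u),z_t)\,dt\Big|\ls E^{1-\eps_1}.
\]
\end{lem}

\begin{proof}
In case (A), \eqref{f1} and $\|z_t\|_{H^1}\le K$ give $|(f(x,u),z_t)|\ls KE^{5/6}$, which suffices.
In case (B) we have $|((f-f_0)(x,u),z_t)|\ls KE^{1/2}$, so only $f_0$ needs attention.

Take a smooth partition of unity $1=\sum\chi_A(s)$ over $A=1,2,4,\dots$, with
$|\chi_A'|\ls1/A$. Here $\chi_A$ is supported in $|s|\le2A$, and also in $|s|\ge A/2$ when $A\ge2$.
Let $f_A=\chi_A(u)f_0(x,u)$. Let $N=N_A$ be the least power of $2$ which is at least $A^\beta$,
where
\[
(\beta,\theta)=\Big(\frac{\gamma-1}2,\frac{5-\gamma}4\Big)\quad\text{if }\gamma<5,\qquad
(\beta,\theta)=\Big(2+\frac\nu2,\frac\nu4\Big)\quad\text{if }\gamma=5 .
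\]
We fix $\eps_0$ in Lemma \ref{noise} so that $\beta\eps_0\le\theta$ and $\beta/\eps_0\ge6$. We have
$f_A\,\partial z=\partial H_A+r_A$, where
\[
H_A=f_A\,(z-P_Nz),\qquad r_A=f_A\,\partial P_Nz-(\partial f_A)(z-P_Nz).
\]
Below, $\|\cdot\|_1$ is the norm of $L^1(I\times\R^3)$. By (S), the Cauchy--Schwarz inequality and
$\|z-P_Nz\|\ls K/N$,
\begin{equation}\label{r1}
\|r_A\|_1\ls A^2KE^{1/2}.
\end{equation}

Let $\mu=|u|^{\gamma+1}1_I$, and let $\mu_A$ be its restriction to $\{A/2\le|u|\le2A\}$. For $A\ge2$,
\[
|r_A|\ls\Big(A^{-1}N^{1/2}\mu_A^{1/2}+A^{(\gamma-3)/2}N^{-1/2}(|\partial u|+|u|)\Big)\mu_A^{1/2}\zeta_N .
\]
Lemma \ref{noise}(ii) therefore gives
\begin{equation}\label{r2}
\|r_A\|_1\ls\Big(A^{-1}N^{1/2}\|\mu_A\|_1^{1/2}+A^{-\theta}E^{1/2}\Big)KA^{\theta/2}(1+[\mu])^{1/2}.
\end{equation}
Hardy's inequality shows that $[\mu]\ls\||u|^\gamma\|_{L^1L^2}\|\nabla u\|_{L^\infty L^2}<\infty$. When
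$\gamma=5$ we also have $\|\mu_A\|_1\ls A^{-2}\iint u^8$. Hence $\sum\|r_A\|_1<\infty$ for every $\gamma$.
Put
\[
H=\sum H_A,\qquad r=\sum r_A,\qquad E'=E+\sum\|r_A\|_1 .
\]
Then $f_0(x,u)\,\partial z=\partial H+r$, and \eqref{Th} holds. With $\Theta=F_0(x,u)-H$,
\[
\Box v\,\partial v+\partial\Theta=G_1\partial v+\big(0,(\nabla_xF_0)(x,u)\big)+r .
\]
So $\|\bd\|_1\ls E'$, by \eqref{div}.

Hardy's inequality gives $[\,|G_1v|\,]\ls E$. The bounds on $z^*$ and
$|x|^{-1}\in L^{5/2}_{\rm loc}$ give $[(z^*)^{\gamma+1}]\ls K^6$. Thus \eqref{mor2} and \eqref{pos}
yield
\[
[\mu]\ls E' .
\]
If $\gamma<5$, we use $\|\mu_A\|_1\le E$. If $\gamma=5$, Lemma \ref{gain} applies with $E'$ in place of
$E$. It gives $\|\mu_A\|_1\ls E'A^{-\nu}$ for $A\ge4E'^{1/5}$. In both cases \eqref{r2} becomes
\[
\|r_A\|_1\ls KA^{-\theta/2}E'\qquad\text{for }A\ge4E'^{1/5}.
\]
We use \eqref{r1} for the smaller $A$. If $m$ is large, we obtain
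\[
E'-E\ls K\big(E'^{\,9/10}+E'^{\,1-\theta/10}\big)\ls E'^{\,1-\theta/20}.
\]
Hence $E'\ls E$ and $\|r\|_1\ls E^{1-\theta/20}$. Finally,
\[
\Big|\int_I(f_0(x,u),z_t)\,dt\Big|\le2\sup_I\int|H|\,dx+\|r\|_1\ls KE^{5/6}+E^{1-\theta/20}.\qedhere
\]
\end{proof}

We can now prove dissipativity. Put
\[
\cE(t)=\tfrac12\|v[t]\|_X^2+\int(F(x,u)+\phi_3)\,dx,\qquad
\Psi(t)=\mathcal N(v[t])-\tfrac\sigma2\|v[t]\|_X^2+\int(\delta fu-\sigma F-\sigma\phi_3)\,dx .
\]
By \eqref{f1} and \eqref{f3},
\[
\|v[t]\|_X^2+\|u\|_{\gamma+1}^{\gamma+1}\ls\cE(t)\ls1+\|v[t]\|_X^6+\|z[t]\|_X^6 .
\]
By \eqref{f2}, \eqref{f3} and $\sigma\le\delta c_2$, the integrand in $\Psi$ is bounded below by a
fixed integrable function. In particular $\Psi\ge-C$. From \eqref{lin} we get the energy
equation
\begin{equation}\label{en}
\cE(t)=e^{-\sigma(t-t_0)}\cE(t_0)+\int_{t_0}^te^{-\sigma(t-s)}
\big\{(g,v_t+\delta v)+(f(x,u),z_t+\delta z)-\Psi\big\}\,ds .
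\end{equation}

\begin{lem}\label{abs}
All solutions of \eqref{veq} are global forward in time, and
\begin{equation}\label{step}
\sup_{[t_0,1]}\cE\ls\cE(t_0)+K^m\quad(0\le t_0\le1),\qquad \cE(1)\le e^{-\sigma/2}\cE(0)+CK^m .
\end{equation}
There is a tempered random variable $\mathcal R$, with
$\|\mathcal R\|_{L^k(\Omega)}\le C_k(1+\hh)^m$ for all $k<\infty$, which has the following property.
Let $B\in\cD$ and let $j\ge0$ be an integer. For all large $t$, every solution with
$u[-t]\in B(\theta_{-t}\omega)$ satisfies $\cE(-j)\le\mathcal R(\theta_{-j}\omega)$.
\end{lem}

\begin{proof}
Let the solution exist on $I=[t_0,t_1]\subset[0,1]$. Then \eqref{E} holds with
$E=C\sup_I\cE+K^m$. Lemma \ref{work} applies to every subinterval of $I$, so an integration by
parts allows the weight $e^{-\sigma(t-s)}$ in it. The terms $(g,v_t+\delta v)$ and $(f(x,u),z)$ are
$O(KE^{5/6})$. After decreasing $\eps_1$, we obtain from \eqref{en}
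\[
\cE(t)\le e^{-\sigma(t-t_0)}\cE(t_0)+CE^{1-\eps_1},\qquad t\in I .
\]
Taking the supremum over $t$ gives $E\ls\cE(t_0)+K^m$. By Lemma \ref{loc}, the solution extends
to $t=1$. Young's inequality then gives \eqref{step}. The same holds on $[j,j+1]$ with
$K(\theta_j\omega)$ in place of $K$. Iterating, and using that $B$ is tempered, we get the last
assertion with
\[
\mathcal R(\omega)=1+C\sum_{i\ge1}e^{-\sigma i/2}K(\theta_{-i}\omega)^m .
\]
The moment bounds and the temperedness of $\mathcal R$ follow from Lemma \ref{noise}.
\end{proof}

\section{Random Attractors}

By Lemma \ref{abs}, the closed balls
\begin{equation}\label{ball}
\tilde B(\omega)=\{U\in X:\|U-Z(\omega)\|_X^2\le2\mathcal R(\omega)\}
\end{equation}
form a pullback absorbing set in $\cD$. We next verify the compactness hypothesis of
Proposition \ref{att}.

\begin{lem}\label{cpt}
If $B\in\cD$, $t_n\to\infty$ and $U_n\in B(\theta_{-t_n}\omega)$, then
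$\Phi(t_n,\theta_{-t_n}\omega,U_n)$ has a subsequence which converges in $X$.
\end{lem}

\begin{proof}
Let $u_n=v_n+z$ be the solution with $u_n[-t_n]=U_n$, and let $\cE_n$ and $\Psi_n$ be its
functionals. Fix $j$. By Lemma \ref{abs} and \eqref{poly}, for large $n$ the functions $v_n$ are
bounded in $\cS([-j,0])$, and $f(x,u_n)$ is bounded in $L^1L^2\cap L^\infty H^{-1}$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that
$v_n[t]\rightharpoonup v[t]$ in $X$ for every $t\le0$. Then $u_n(t)\to u(t)=v(t)+z(t)$ in
$L^2_{\rm loc}$, and so $f(x,u_n(t))\rightharpoonup f(x,u(t))$ in $H^{-1}$. Thus $v$ satisfies
\eqref{veq} weakly. Since $v\in L^5_{\rm loc}L^{10}$, it is a solution, and it obeys \eqref{en}.

We pass to the limit in \eqref{en} on $[-j,0]$. The term with $g$ converges. So does the term
$(f(x,u_n),z_t+\delta z)$, because $z_t+\delta z$ is a limit in $C([-j,0];L^2)$ of elements of
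$C([-j,0];H^1)$. By weak lower semicontinuity and Fatou's lemma, $\liminf\Psi_n(s)\ge\Psi(s)$ for
each $s$. Therefore
\[
\limsup_n\cE_n(0)\le e^{-\sigma j}\mathcal R(\theta_{-j}\omega)+\cE(0)-e^{-\sigma j}\cE(-j).
\]
Since $\cE\ge0$, letting $j\to\infty$ gives $\limsup\cE_n(0)\le\cE(0)$. Both terms of $\cE$ are
weakly lower semicontinuous. Hence $\|v_n[0]\|_X\to\|v[0]\|_X$, and the convergence is strong.
\end{proof}

The dimension estimate is based on the following covering property.

\begin{lem}\label{cov}
There is a constant $C_3$ with the following property. Let $M\ge2$, and let $\mathcal U\subset X$
have diameter at most $r$, where $r\le\exp(-M^{C_3})$. Suppose that every solution with
$u[0]\in\mathcal U$ satisfies $\|u\|_{L^4L^{12}}+\|u\|_{L^5L^{10}}\le M$ on $[0,1]$. Then
$\Phi(1,\omega,\mathcal U)$ is a union of at most $\exp(M^{C_3})$ sets of diameter at most
$e^{-\sigma/2}r$.
\end{lem}

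\begin{proof}
Let $w=u_1-u_2$ be the difference of two such solutions, and put $y=\|w\|_{\cS([0,1])}$. We have
$\|\cL w\|\ls(1+\|u_1\|_{12}^4+\|u_2\|_{12}^4)\|w\|_{H^1}$. Gronwall's inequality and \eqref{str} give
\begin{equation}\label{lip}
y\le e^{CM^4}r .
\end{equation}

Fix one of the solutions, $u_*$, and a small constant $\eps>0$. By \eqref{f4},
$|f_u(x,s)|\le\eps+C_\eps s^4+\phi_4$. Hence
\[
|f_u(x,s)|\le\eps+\psi^4+8C_\eps(s-u_*)^4,\qquad
\psi=(8C_\eps u_*^4+\phi_4+e^{-|x|})^{1/4}.
\]
The norms of $\psi$ in $L^4L^{12}$ and $L^5L^{10}$ are $\ls M$. Truncate $f_u$ at $\pm(\eps+\psi^4)$
and integrate from $u_*$. This gives $f(x,s)-f(x,u_*)=f^1(t,x,s)+f^2(t,x,s)$, where $f^1$ and $f^2$
vanish at $s=u_*$ and
\[
|\partial_sf^1|\le\eps+\psi^4,\qquad|\partial_sf^2|\ls(s-u_*)^4 .
\]
By \eqref{lip}, $\|f^2(u_1)-f^2(u_2)\|_{L^1L^2}\le\eta y$, where $\eta=C(e^{CM^4}r)^4$.

Put $a(t)=1+\|\psi(t)\|_{12}^4$, and let $\cH$ be the Hilbert space
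$X\times L^2([0,1],dt/a;L^2)$. Let $\mathsf R$ send $(V,G)\in\cH$ to the solution of $\cL\tilde w=G$
with $\tilde w[0]=V$. By \eqref{str}, $\|\mathsf R\|_{\cH\to\cS}\ls M^2$. For each solution put
$\xi(u)=(u[0],-f^1(u))\in\cH$. Then $\xi=\xi(u_1)-\xi(u_2)$ satisfies
\begin{equation}\label{xi}
\|\xi\|_\cH\ls M^2y,\qquad\|w-\mathsf R\xi\|_\cS\ls\eta y .
\end{equation}

We approximate $\psi^4\mathsf R$ by an operator of finite rank. For $\Lambda\ge1$ and $\xi'\in\cH$
define
\[
(\mathsf T\xi')(t,x)=\psi(t,x)^4\,\big(P_N(\mathsf R\xi')(t)\big)(x),\qquad N=\Lambda\psi(t,x)^2 .
\]
By \eqref{lp},
\[
\|\psi^4\mathsf R\xi'-\mathsf T\xi'\|_{L^1L^2}
\ls\Lambda^{-1/2}\|\psi\|_{L^4L^{12}}^3\big\||D|^{1/2}\mathsf R\xi'\big\|_{L^4L^4}
\ls\Lambda^{-1/2}M^5\|\xi'\|_\cH .
\]
Again by \eqref{lp}, the functional $\xi'\mapsto(\mathsf T\xi')(t,x)$ has norm
$\ls\Lambda^{1/2}M^2\psi(t,x)^5$. Let $b(t)=\|\psi(t)\|_{10}^5$. Then $\mathsf T$ is Hilbert--Schmidt
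from $\cH$ to $L^2(dt/b;L^2)$, with Hilbert--Schmidt norm $\ls\Lambda^{1/2}M^{9/2}$. The latter
space embeds in $L^1L^2$ with norm $\ls M^{5/2}$. If $\Pi$ is the orthogonal projection onto the
first $n$ singular vectors of $\mathsf T$, it follows that
\[
\|\psi^4\mathsf R(1-\Pi)\|_{\cH\to L^1L^2}\ls\Lambda^{-1/2}M^5+\Lambda^{1/2}M^7n^{-1/2}.
\]
Together with \eqref{xi}, this gives
\[
\|\psi^4w\|_{L^1L^2}\ls\big(\Lambda^{-1/2}M^7+\Lambda^{1/2}M^9n^{-1/2}+M^4\eta\big)y+M^6\|\Pi\xi\|_\cH .
\]

Choose $\Lambda$, and then $n$, comparable to large powers of $M$, and take $C_3$ large. Then
\[
\|\cL w\|_{L^1L^2}\le C'\eps y+CM^6\|\Pi\xi\|_\cH .
\]
Here and below, $C'$ denotes constants independent of $\eps$. By \eqref{str} and \eqref{lin},
\[
y\le C'(r+\|\cL w\|_{L^1L^2}),\qquad\|w[1]\|_X\le e^{-\sigma}r+C'\|\cL w\|_{L^1L^2}.
\]
So if $\eps$ and $c$ are small constants, $\|\Pi\xi\|_\cH\le cM^{-6}r$ implies
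$\|w[1]\|_X\le e^{-\sigma/2}r$.

By \eqref{lip} and \eqref{xi}, the vectors $\Pi\xi(u)$ form a set of diameter at most $e^{CM^4}r$
in a space of dimension at most $n$. This set splits into at most $\exp(CnM^4)$ pieces of
diameter at most $cM^{-6}r$. The lemma follows after increasing $C_3$.
\end{proof}

We arrive at the main result.

\begin{thm}\label{main}
Let $\alpha,\lambda>0$ and $g\in L^2(\R^3)$, and let \eqref{f1}--\eqref{f4} hold with
$1<\gamma\le5$. Assume one of the following:
\begin{itemize}
\item[\rm(A)] $\gamma<5$ and $\hh^2=\sum_j\|h_j\|_{H^1}^2<\infty$;
\item[\rm(B)] {\rm(S)} holds and $\hh^2=\sum_j\|h_j\|_{L^2}^2<\infty$.
\end{itemize}
Then \eqref{eq} generates a continuous random dynamical system on
$H^1(\R^3)\times L^2(\R^3)$, and this system has a unique $\cD$-random attractor $\cA$. There are
constants $C$ and $p$, depending only on $\alpha,\lambda,f,g$, such that
\[
\dim_f\cA(\omega)\le C(1+\hh)^p\qquad\text{for $\mathbb P$-a.e. }\omega .
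\]
\end{thm}

\begin{proof}
Existence and uniqueness follow from Proposition \ref{att}, Lemma \ref{abs} and
Lemma \ref{cpt}. The attractor lies in the ball \eqref{ball}. By \eqref{step} and \eqref{poly},
the solutions starting in $\cA(\omega)$ satisfy the bound required in Lemma \ref{cov} with
$M(\omega)=C(\mathcal R(\omega)+K(\omega))^C$. Put $l(\omega)=M(\omega)^{C_3}$. By Lemmas \ref{noise}
and \ref{abs},
\[
\EE\,l\le C(1+\hh)^p .
\]

Since $l$ is integrable, $l(\theta_j\omega)=o(j)$ almost surely. Also $\cA(\omega)$ is compact and
$X$ is separable. Hence there are $r_0>0$, finitely many balls $O_1,\dots,O_{n_0}$ of diameter
$r_0$, and an event $\Omega_0$ of positive probability on which
\[
\cA(\omega)\subset O_1\cup\dots\cup O_{n_0},\qquad
r_0e^{-\sigma j/2}\le e^{-l(\theta_j\omega)}\quad\text{for all }j\ge0 .
\]

Suppose that $\theta_{-k}\omega\in\Omega_0$. Apply Lemma \ref{cov} $k$ times, starting from the sets
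$\cA(\theta_{-k}\omega)\cap O_i$. By invariance, $\cA(\omega)$ is a union of at most
\[
n_0\exp\Big(\sum_{j=1}^kl(\theta_{-j}\omega)\Big)
\]
sets of diameter at most $r_0e^{-\sigma k/2}$. By Birkhoff's theorem, almost surely
$k^{-1}\sum_{j=1}^kl(\theta_{-j}\omega)\to\EE\,l$. By the same theorem, the successive integers
$k_i$ with $\theta_{-k_i}\omega\in\Omega_0$ satisfy $k_{i+1}/k_i\to1$. Therefore
$\dim_f\cA(\omega)\le2\,\EE\,l/\sigma$.
\end{proof}

The paper \cite{wang} also allows $\gamma=1$. The positivity of $a_0$ was used only in
Lemma \ref{cov}. So the existence statement in case (A) remains valid for $\gamma=1$ and $a_0=0$,
but we claim no dimension bound there.

\end{document}
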